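\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand\bfC{{\mathbf C}}
\newcommand\bfR{{\mathbf R}}
\newcommand\bfZ{{\mathbf Z}}
\newcommand\rmH{{\mathrm H}}
\newcommand\calB{{\mathcal B}}
\newcommand\calE{{\mathcal E}}
\newcommand\calF{{\mathcal F}}
\newcommand\MH{\mathcal{MH}_{\bfR}^+}
\newcommand\dR{{\mathrm{dR}}}
\newcommand\pr{{\mathrm{pr}}}
\newcommand\reg{{\mathrm{reg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[The infinite Frobenius via integration by parts]
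{On the infinite Frobenius action on fundamental groups of affine curves, via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sakugawa's formulas for the infinite Frobenius on the length-two part of the fundamental group of a real affine curve. It uses one integration by parts and Stokes' theorem, and it also gives the coefficients that were left open. For the modular curve $Y_0(p)$ we obtain his Rankin--Selberg formula, with corrected constants, without local zeta integrals. The non-splitting of the extension follows from the Fricke symmetry of a modular unit.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a smooth, geometrically connected affine curve over $\bfR$, and let $b$ be a real base point, possibly tangential. Write $I_b$ for the augmentation ideal of $\bfZ[\pi_1(Y(\bfC),b)]$. By the work of Morgan \cite{Morgan} and Hain \cite{Hain87},
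\begin{equation}\label{ext}
0\to \rmH_1(Y(\bfC),\bfZ)^{\otimes2}\to I_b/I_b^3\to \rmH_1(Y(\bfC),\bfZ)\to0
\end{equation}
is an exact sequence of mixed Hodge structures. Complex conjugation on $Y(\bfC)$ acts on it by an involution, the infinite Frobenius. Thus \eqref{ext} has a class $[I_b/I_b^3]$ in the category $\MH$ of real mixed Hodge structures with infinite Frobenius.

Sakugawa expressed most of the matrix coefficients of this involution as inner products of one-forms \cite[Theorems 4.1, 4.4, 4.5, 4.7]{Sak}. For modular curves he related them to Rankin--Selberg L-functions \cite[Theorem 1.1]{Sak}. Our purpose is to prove these results more simply. Theorem~\ref{matrix} contains the four general theorems, together with the cases left open in \cite[Remarks 4.2, 4.8]{Sak}. Theorem~\ref{regthm} gives the whole class $[I_b/I_b^3]$, without the hypotheses (Tor) and (Orth) of \cite[Section 5]{Sak}.

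We state here the result for $Y=Y_0(p)$, with $p$ prime. Let $f$ and $g$ run over the normalized newforms of weight two on $\Gamma_0(p)$. Let $\epsilon_f$ be the root number of $f$, and put $(f,g)=\int_{\Gamma_0(p)\backslash\mathfrak H}f\bar g\,dx\,dy$. Set
\[
\zeta^{(p)}(s)=(1-p^{-s})\zeta(s),\qquad u(\tau)=p^6\Delta(p\tau)/\Delta(\tau).
\]
The Eisenstein series $\calE_0(\tau,s)$, the function $L(s,\pi_f\times\pi_g)$, and the component $\reg_\bfR([I_b/I_b^3])\in\bigoplus_{f,g}\bfR e_{f,g}$ of the extension class are those of \cite{Sak}. They are recalled in Sections~\ref{secreg} and~\ref{secmod}. At the tangential base point $b=\partial/\partial q$, values are regularized: $u(b)$ is the leading coefficient $p^6$, and
\begin{equation}\label{const}
\calE_0(b,1)=\lim_{q\to0}\bigl(\calE_0(\tau,1)-2\log|q|\bigr)=\frac{24\,p\log p}{p^2-1}.
\end{equation}

\begin{theorem}\label{main}
Let $b$ be a real point of $Y_0(p)$, or let $b=\partial/\partial q$. Then
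\begin{multline*}
\reg_\bfR([I_b/I_b^3])=\sum_{\epsilon_f\epsilon_g=-1}\frac{2L(1,\pi_f\times\pi_g)}{\zeta^{(p)}(2)(4\pi)^2(f,f)(g,g)}\,e_{f,g}\\
-\sum_f\left(\frac{\Res_{s=1}L(s,\pi_f\times\pi_f)\,\log p}{\zeta^{(p)}(2)(4\pi)^2(f,f)^2}-\frac{\calE_0(b,1)}{4\pi(f,f)}\right)e_{f,f}.
\end{multline*}
The coefficient of $e_{f,f}$ is also equal to
\begin{equation}\label{diag}
\frac{\log|u(b)|}{2\pi(p-1)(f,f)}.
\end{equation}
Hence, if $X_0(p)$ has positive genus, \eqref{ext} is non-split in $\MH$ whenever $|u(b)|\ne1$, and in particular for $b=\partial/\partial q$.
\end{theorem}

\begin{remark}\label{corr}
This differs from the printed statement of \cite[Theorem 1.1]{Sak} in four places.
\begin{enumerate}
\item The printed formulas carry an overall factor $2\pi\sqrt{-1}$. The target is a real vector space, so we regard this as a normalization of $e_{f,g}$ and drop it. The diagonal terms at an ordinary base point then agree with ours.
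\item The off-diagonal terms are printed with $-1$ where we find $2$. Both sums come from the single factor $1-\epsilon_f\epsilon_gp^{s-1}$ of Proposition~\ref{rankin}, which also appears in \cite[Theorem 6.14]{Sak}.
\item For $b=\partial/\partial q$ the printed formula omits the term $\calE_0(b,1)$. By \eqref{const} this term is not zero, so $\calE_0(\tau,1)$ does not have the normalization required in \cite[Theorem 4.5]{Sak}.
\item Non-splitting requires positive genus. In genus zero $\rmH_1(Y_0(p)(\bfC),\bfZ)$ has rank one, and \eqref{ext} splits by Theorem~\ref{regthm}.
\end{enumerate}
\end{remark}

The proof in \cite{Sak} builds generalized Bloch--Wigner functions from the universal unipotent connection, computes them in length two, and differentiates them. We work with loops only. The infinite Frobenius conjugates an iterated integral, and conjugation takes each basic one-form to another one, up to sign and an exact form. Integration by parts removes the exact forms and leaves the integral of one closed one-form (Lemma~\ref{parts}). All cases, at both kinds of base point, are read off from this form. For $Y_0(p)$, the substitution $\tau\mapsto-1/p\tau$ replaces the Whittaker models, Kirillov models and local epsilon factors of \cite{Sak}. The proof of non-splitting uses no L-function.

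The tools are classical. Extensions of the type \eqref{ext} were computed with iterated integrals by Harris \cite{Harris}, Pulte \cite{Pulte} and Kaenders \cite{Kaenders}, and related ones by Colombo \cite{Colombo} and Sarkar--Sreekantan \cite{SaSr}. The rules for exact forms in an iterated integral are Chen's \cite{Chen}. The normalization in Theorem~\ref{matrix}\,(4) is a simple case of Deligne's splitting \cite[Proposition 2.20]{CKS}. The combination of Kronecker's limit formula with Rankin's method goes back to Ogg \cite{Ogg}, and its use for regulators to Beilinson \cite{Bei}. From \cite{Sak} we keep the choice of real forms, the functions $\calE_\eta$, the forms $\calF_{\eta,\eta'}$, and the boundary estimate in Stokes' theorem. Two broader theories lead to similar integrals. Goncharov \cite{Gon} describes the real mixed Hodge structure in all lengths, at a tangential base point, by Green function integrals, which include Rankin--Selberg integrals on modular curves. Brown \cite[Section 9]{Brown} treats $\mathrm{SL}_2(\bfZ)$ by a generalized Haberland formula. Neither theory is used here.

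The paper is arranged as follows. Section~\ref{secmhs} recalls the mixed Hodge structure on $I_b/I_b^3$. Section~\ref{secmat} computes the matrix coefficients, and Section~\ref{secreg} turns them into the extension class. Section~\ref{secmod} proves Theorem~\ref{main}.

\subsection*{Notation}
We write $Y=X\setminus D$ with $X$ smooth and projective, and identify curves with their complex points. Complex conjugation on $X$ is $\sigma$. Every infinite Frobenius is denoted by $\varphi$ and is $\bfC$-linear. The letter $q$ denotes a local parameter at a point of $D$. For one-forms $\beta,\beta'$ we put
\[
(\beta,\beta')=\frac1{2\pi\sqrt{-1}}\int_Y\beta\wedge\overline{\beta'},\qquad
\int_\gamma[\beta|\beta']=\int_{0\le t'\le t\le1}\gamma^*\beta(t)\,\gamma^*\beta'(t').
\]
Paths are composed from right to left. These conventions agree with \cite{Sak}.

\section{Mixed Hodge structures on fundamental groups of affine curves}\label{secmhs}
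In this section we fix bases and define the map $\rho$ that is to be computed.

\subsection{Differential forms}\label{forms}
The antilinear involution $c_\dR(\beta)=\overline{\sigma^*\beta}$ commutes with $d$ and preserves types and logarithmic poles. We call a form \emph{$\bfR$-rational} if it is fixed by $c_\dR$, that is, if $\sigma^*\beta=\bar\beta$.

By Hodge theory \cite[3.2]{Del71} we may identify $H=\rmH^1(Y,\bfC)$ with
\[
\rmH^0(X,\Omega^1(\log D))\oplus\overline{\rmH^0(X,\Omega^1)},
\]
the first summand being $F^1H$. We have $H=H^{1,0}\oplus H^{0,1}\oplus H^{1,1}$, where $H^{1,0}\oplus H^{0,1}=\rmH^1(X,\bfC)$ and $H^{1,1}=F^1H\cap\overline{F^1H}$. An element of $H^{1,1}$ is determined by its residues. The involution $c_\dR$ preserves each $H^{m,n}$. It commutes with $\varphi=\sigma^*$, which exchanges $H^{m,n}$ and $H^{n,m}$.

The pairing $(\ ,\ )$ is definite on $H^{1,0}$. It is real on $\bfR$-rational forms, because $\sigma$ reverses orientation. We can therefore choose a basis $\calB=\calB_h\sqcup\calB_{ah}\sqcup\calB_e$ of $H$, consisting of $\bfR$-rational forms, such that
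\begin{itemize}
\item $\calB_h=\{\omega_i\}$ is an orthogonal basis of $H^{1,0}$, and $\calB_{ah}=\{\bar\omega_i\}$;
\item $\calB_e$ is a basis of $H^{1,1}$, and $\varphi\eta=\varepsilon(\eta)\eta$ with $\varepsilon(\eta)=\pm1$ for $\eta\in\calB_e$.
\end{itemize}
Put $\calB_0=\calB_h\sqcup\calB_{ah}$.

For $\omega\in\calB$, the form $\varphi\omega\in\pm\calB$ is cohomologous to $\sigma^*\omega=\bar\omega$. So there is a function $\calE_\omega$ on $Y$ with
\begin{equation}\label{defE}
\overline{\varphi\omega}=\omega-d\calE_\omega .
\end{equation}
For $\omega\in\calB_0$ we take $\calE_\omega=0$. Let $\eta\in\calB_e$ have residue $r$ at $c\in D$. The exact form $d\calE_\eta=\eta-\varepsilon(\eta)\bar\eta$ has no period around $c$, so $\varepsilon(\eta)\bar r=-r$. Hence
\begin{equation}\label{asym}
\calE_\eta=2r\log|q|+\calE_\eta(v)+O(|q|)
\end{equation}
near $c$, with a smooth error term. This defines the value $\calE_\eta(v)$ at the tangent vector $v=\partial/\partial q$. We always normalize $\calE_\eta$ by
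\[
\calE_\eta(b)=0,
\]
whether $b$ is a point or a tangent vector.

\subsection{Iterated integrals}\label{iter}
Put $V=\Hom(I_b/I_b^3,\bfC)$. We view its elements as functions of loops $\gamma$, by evaluating on $\gamma-1$. The dual of \eqref{ext} is
\[
0\to H\to V\xrightarrow{\ \pr\ }H\otimes H\to0,
\]
and $\varphi$ acts on $V$ through $\gamma\mapsto\sigma\circ\gamma$. The de Rham real structure of $V$ is the set of $x$ with $\varphi x=\bar x$.

Among smooth one-forms with logarithmic poles along $D$, let $F^0$ consist of all forms, $F^1$ of those of type $(1,0)$, and put $F^2=0$. Thus $F^1$ is the space of smooth sections of $\Omega^1(\log D)$. We need only the following part of the construction of the Hodge filtration of $V$.

\begin{theorem}[{Chen, Hain; see \cite{Hain87} and \cite[Section 7]{Hain16}}]\label{hain}
Let $\omega\in F^m$ and $\omega'\in F^{m'}$ be closed, and let $\alpha\in F^{m+m'}$ satisfy $d\alpha=\omega\wedge\omega'$. Then $\gamma\mapsto\int_\gamma([\omega|\omega']+\alpha)$ is an element of $F^{m+m'}V$, and its image under $\pr$ is $[\omega]\otimes[\omega']$.
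\end{theorem}

If $b$ is tangential, the integral is regularized as in \cite[Section 15]{Del89}, which here means the following. Choose $q$ defined over $\bfR$ with $b=\partial/\partial q$, and let $b_t$ be the real point $q=t$, for small $t>0$. Sliding along the positive $q$-axis turns a loop $\gamma$ at $b$ into a loop $\gamma_t$ at $b_t$. The integral over $\gamma_t$ has the form $A+B\log t+o(1)$, and the integral over $\gamma$ is its \emph{constant term} $A$.

\begin{definition}
A family $(\alpha_{\omega,\omega'})_{\omega,\omega'\in\calB}$ of $\bfR$-rational forms in $F^1$ is \emph{admissible} if
\[
d\alpha_{\omega,\omega'}=\omega\wedge\omega',\qquad \alpha_{\omega',\omega}=-\alpha_{\omega,\omega'},
\]
and $\alpha_{\omega,\omega'}=0$ when $\omega$ and $\omega'$ are both of type $(1,0)$ or both of type $(0,1)$ as forms.
\end{definition}

Admissible families exist. Indeed $\rmH^1(X,\Omega^1(\log D))=0$ since $D\neq\emptyset$, so Dolbeault's theorem solves $d\alpha=\bar\partial\alpha=\omega\wedge\omega'$ in $F^1$. The solution $(\alpha+c_\dR\alpha)/2$ is $\bfR$-rational.

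Fix an admissible family and extend it bilinearly. By Theorem~\ref{hain},
\[
J(\omega\otimes\omega')=\int\bigl([\omega|\omega']+\alpha_{\omega,\omega'}\bigr)
\]
defines a section $J$ of $\pr$ that preserves $F$. Since all the forms are $\bfR$-rational,
\begin{equation}\label{conj}
\varphi J(\omega\otimes\omega')=\overline{J(\omega\otimes\omega')}\qquad(\omega,\omega'\in\pm\calB).
\end{equation}
Define
\[
\rho=J-\varphi J\varphi\colon H\otimes H\to H .
\]
Then $\varphi\rho\varphi=-\rho$. The matrix of $\rho$ with respect to $\calB$ is real, because $J$ and $\varphi$ respect the de Rham real structures.

The basis $\calB\sqcup J(\calB\otimes\calB)$ of $V$ identifies $(I_b/I_b^3)\otimes\bfC$ with $H^\vee\oplus(H^\vee)^{\otimes2}$. This is the trivialization used in \cite{Sak}, where the off-diagonal block of $\varphi$ is called $\varphi_\infty^{[1,2]}$. Since $\varphi J=J\varphi+\varphi\rho$, we have
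\begin{equation}\label{dict}
\langle\omega\otimes\omega',\varphi_\infty^{[1,2]}(\nu^\vee)\rangle=\langle\varphi\rho(\omega\otimes\omega'),\nu^\vee\rangle\qquad(\omega,\omega',\nu\in\calB),
\end{equation}
where $\{\nu^\vee\}$ is the basis dual to $\calB$. So it is enough to compute $\rho$.

\section{The matrix coefficient formulas}\label{secmat}
We first represent $\rho(\omega\otimes\omega')$ by a closed form, and then take its coordinates.

\subsection{Two lemmas}
\begin{lemma}\label{parts}
Let $\omega,\omega'\in\calB$, and write $\calE=\calE_\omega$, $\calE'=\calE_{\omega'}$. Then $\rho(\omega\otimes\omega')$ is the class of the closed form
\[
\theta_{\omega,\omega'}=\calE'\omega-\calE\omega'-\calE'd\calE+\alpha_{\omega,\omega'}-\overline{\alpha_{\varphi\omega,\varphi\omega'}}.
\]
In particular $\rho(\omega'\otimes\omega)=-\rho(\omega\otimes\omega')$.
\end{lemma}
\begin{proof}
The form is closed, because its last two terms have total differential $\omega\wedge\omega'-(\omega-d\calE)\wedge(\omega'-d\calE')$, which cancels that of the first three. By \eqref{conj} and \eqref{defE},
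\[
\varphi J\varphi(\omega\otimes\omega')=\int\bigl([\omega-d\calE\,|\,\omega'-d\calE']+\overline{\alpha_{\varphi\omega,\varphi\omega'}}\bigr).
\]
Subtracting this from $J(\omega\otimes\omega')$ gives
\begin{equation}\label{diff}
\rho(\omega\otimes\omega')=\int\bigl([\omega-d\calE\,|\,d\calE']+[d\calE\,|\,\omega']+\alpha_{\omega,\omega'}-\overline{\alpha_{\varphi\omega,\varphi\omega'}}\bigr).
\end{equation}
Suppose that $b\in Y$. Then $\calE$ and $\calE'$ vanish at both ends of a loop $\gamma$ at $b$. For any one-form $\beta$ we therefore have
\[
\int_\gamma[\beta|d\calE']=\int_\gamma\calE'\beta,\qquad\int_\gamma[d\calE|\beta]=-\int_\gamma\calE\beta,
\]
the first by definition and the second by integration by parts. So the value of \eqref{diff} on $\gamma$ is $\int_\gamma\theta_{\omega,\omega'}$.

If $b$ is tangential, apply this at $b_t$ to $\calE-\calE(b_t)$ and $\calE'-\calE'(b_t)$. The integral \eqref{diff} over $\gamma_t$ becomes
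\[
\int_{\gamma_t}\theta_{\omega,\omega'}-\calE'(b_t)\int_{\gamma_t}\omega+\calE(b_t)\int_{\gamma_t}\omega'.
\]
The three periods do not depend on $t$, and $\calE(b_t)$ and $\calE'(b_t)$ have constant term zero. So the constant term is again the period of $\theta_{\omega,\omega'}$.

The last assertion follows from $\theta_{\omega,\omega'}+\theta_{\omega',\omega}=-d(\calE\calE')$.
\end{proof}

\begin{lemma}\label{stokes}
Let $\theta$ be a closed one-form on $Y$ whose coefficients are $O(|q|^{-1}\log|q|^{-1})$ near $D$, and let $\nu\in\calB_0$. Then the coefficient of $\nu$ in the class $[\theta]$, with respect to $\calB$, is $(\theta,\nu)/(\nu,\nu)$.
\end{lemma}
\begin{proof}
The integral $(\theta,\nu)$ converges absolutely. Suppose first that $\theta=d\xi$. Radial integration gives $\xi=O(\log^2|q|)$, so the integral of $\xi\bar\nu$ over the circle $|q|=t$ is $O(t\log^2t)$. Since $d\xi\wedge\bar\nu=d(\xi\bar\nu)$, Stokes' theorem gives $(\theta,\nu)=0$.

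It remains to check that $(\omega,\nu)=0$ for $\omega\in\calB\setminus\{\nu\}$. For $\omega\in\calB_0$ this holds by the choice of $\calB_h$ or by type. For $\eta\in\calB_e$, the exact case applied to $d\calE_\eta$ gives $(\eta,\nu)=\varepsilon(\eta)(\bar\eta,\nu)$, and one of the two sides vanishes by type.
\end{proof}

\subsection{The three cases}
For $\eta,\eta'\in\calB_e$ put
\[
\calF_{\eta,\eta'}=\calE_{\eta'}\bigl(\eta+\varepsilon(\eta)\bar\eta\bigr)-\calE_\eta\bigl(\eta'+\varepsilon(\eta')\bar\eta'\bigr).
\]
The decomposition of $H$ induces a bigrading of $M=\Hom(H\otimes H,H)$, in which $M^{m,n}$ shifts Hodge types by $(m,n)$. Only bidegrees with $m+n\le0$ occur. We write $\rho^{m,n}$ for the components of $\rho$, and put
\[
\rho_{<0}=\sum_{m<0,\ n<0}\rho^{m,n}.
\]

\begin{theorem}\label{matrix}
Let $b$ be any real base point, ordinary or tangential. Statements $(1)$--$(3)$ hold for every admissible family.
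\begin{enumerate}
\item If $\omega,\omega'\in\calB_0$ have the same type, then $\rho(\omega\otimes\omega')=0$.
\item If $\omega,\nu\in\calB_0$ have the same type and $\eta\in\calB_e$, then the coefficient of $\nu$ in $\rho(\omega\otimes\eta)$ is $(\calE_\eta\omega,\nu)/(\nu,\nu)$.
\item If $\eta,\eta'\in\calB_e$, then
\[
\rho(\eta\otimes\eta')=\frac12\sum_{\nu\in\calB_0}\frac{(\calF_{\eta,\eta'},\nu)}{(\nu,\nu)}\,\nu+\kappa_{\eta,\eta'}.
\]
Here $\kappa_{\eta,\eta'}$ is the element of $H^{1,1}$ whose residue at each $c\in D$ is
\[
\Res_c(\eta)\,\calE_{\eta'}(v)-\Res_c(\eta')\,\calE_\eta(v),
\]
for any non-zero tangent vector $v$ at $c$.
\item The admissible family can be chosen so that $\rho=\rho_{<0}$. Then $\rho(\omega\otimes\omega')=0$ for all $\omega,\omega'\in\calB_0$, and all coefficients of $\rho(\omega\otimes\eta)$ other than those in $(2)$ vanish.
\end{enumerate}
\end{theorem}
\begin{proof}
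Each $\theta_{\omega,\omega'}$ satisfies the growth condition of Lemma~\ref{stokes}, by \eqref{asym}.

(1) Here $\theta_{\omega,\omega'}=0$.

(2) The difference $\theta_{\omega,\eta}-\calE_\eta\omega$ is $-\varepsilon(\eta)\overline{\alpha_{\bar\omega,\eta}}$ if $\omega\in\calB_h$, and $\alpha_{\omega,\eta}$ if $\omega\in\calB_{ah}$. In both cases its type is opposite to that of $\nu$. So $(\theta_{\omega,\eta},\nu)=(\calE_\eta\omega,\nu)$, and Lemma~\ref{stokes} applies.

(3) From $\eta+\varepsilon(\eta)\bar\eta=2\eta-d\calE_\eta$ we get $\calF_{\eta,\eta'}=2\theta_{\eta,\eta'}+d(\calE_\eta\calE_{\eta'})$. Hence $\rho(\eta\otimes\eta')=\frac12[\calF_{\eta,\eta'}]$, and Lemma~\ref{stokes} gives the coefficients on $\calB_0$. Let $r,r'$ be the residues of $\eta,\eta'$ at $c$. Near $c$, the form $\eta-\frac12d\calE_\eta$ is $\sqrt{-1}\,r\,d\arg q$ plus a bounded form, and likewise for $\eta'$. By \eqref{asym},
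\[
\frac1{2\pi\sqrt{-1}}\oint_{|q|=t}\tfrac12\calF_{\eta,\eta'}=r\bigl(2r'\log t+\calE_{\eta'}(v)\bigr)-r'\bigl(2r\log t+\calE_\eta(v)\bigr)+o(1).
\]
The logarithms cancel, which gives the residue.

(4) Put $\mu=\frac12\rho^{0,0}+\sum_{m\ge0>n}\rho^{m,n}$. This map preserves $F$. Like $\rho$, it is antisymmetric, has a real matrix, and kills $\calB_{ah}\otimes\calB_{ah}$. Hence the family $\alpha_{\omega,\omega'}-\mu(\omega\otimes\omega')$ is admissible. Using it replaces $J$ by $J-\mu$, and $\rho$ by $\rho-\mu+\varphi\mu\varphi$. The latter is $\rho_{<0}$, because $\varphi\rho^{m,n}\varphi=-\rho^{n,m}$.

The map $\rho_{<0}$ lowers both Hodge indices, and $H$ has only the types $(1,0)$, $(0,1)$, $(1,1)$. So $\rho_{<0}$ kills the types $(2,0)$, $(1,1)$, $(0,2)$ of $H\otimes H$. It maps type $(2,1)$ to $H^{1,0}$ and type $(1,2)$ to $H^{0,1}$.
\end{proof}

\begin{remark}
By \eqref{dict}, for $\nu\in\calB_0$ the coefficient of $\nu$ in $\rho(\omega\otimes\omega')$ is $\langle\omega\otimes\omega',\varphi_\infty^{[1,2]}(\bar\nu^\vee)\rangle$. So (1) is \cite[Theorem 4.1]{Sak}.

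Parts (2) and (4) give \cite[Theorems 4.4, 4.5]{Sak}, where the denominators are to be taken on holomorphic forms, as in the proofs given there. The normalization of \cite[Lemma 4.3]{Sak} says exactly that $[\theta_{\omega,\eta}]\in H^{1,0}$ for $\omega\in\calB_h$. If $\calE_\eta$ is not normalized at $b$, it must be replaced by $\calE_\eta-\calE_\eta(b)$, which affects only $\nu=\omega$.

Part (3) gives \cite[Theorem 4.7]{Sak}. The additional terms there vanish, since $\calB_e$ and its conjugate are orthogonal to $\calB_0$ by the proof of Lemma~\ref{stokes}. The printed factor $-\frac12$ should be $\frac12$: the Frobenius term changes sign between \cite[Theorem 3.22]{Sak} and \cite[Lemma 4.6]{Sak}.
\end{remark}

\section{The regulator formulas}\label{secreg}
By transposition, $M$ is the complexification of $\Hom(\rmH_1(Y),\rmH_1(Y)^{\otimes2})$, so $[I_b/I_b^3]$ lies in $\Ext^1_{\MH}(\bfR(0),M)$. The Frobenius acts on $M$ by $\mu\mapsto\varphi\mu\varphi$, and the de Rham real structure $M_\dR$ consists of the maps with real matrix. As $M$ has weights $\le0$, this extension group is $M_\dR/(F^0M_\dR+M_\dR^{\varphi=1})$ by \cite[(2.4), (2.5)]{Nek}. Following \cite{Sak}, we apply $\varphi-1$ to obtain
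\begin{equation}\label{extgroup}
\Ext^1_{\MH}(\bfR(0),M)\cong M_\dR^{\varphi=-1}\big/(\varphi-1)F^0M_\dR .
\end{equation}
An extension is sent to $(\varphi-1)e$, where $e$ is any de Rham real lift of $1$ in $F^0$.

For \eqref{ext} we may take as $e$ the transpose of the retraction $1-J\,\pr\colon V\to H$. Since
\[
\varphi(1-J\,\pr)\varphi-(1-J\,\pr)=\rho\,\pr,
\]
the class $[I_b/I_b^3]$ is represented by $\rho$. The denominator in \eqref{extgroup} is the anti-invariant part of the sum of the $M_\dR^{m,n}$ with $m\ge0$ or $n\ge0$. We may thus identify the extension group with the anti-invariant part of $\bigoplus_{m,n<0}M_\dR^{m,n}$, and then
\[
[I_b/I_b^3]=\rho_{<0}.
\]

Write $H_0=\rmH^1(X,\bfC)$. Let $\reg_2$, $\reg_2'$, $\reg_3$, $\reg_4$ denote the components of this class that map
\[
H_0\otimes H^{1,1}\to H_0,\quad H^{1,1}\otimes H_0\to H_0,\quad (H^{1,1})^{\otimes2}\to H_0,\quad (H^{1,1})^{\otimes2}\to H^{1,1},
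\]
respectively. In $M=H\otimes H^\vee\otimes H^\vee$ define the linearly independent elements
\[
e_{i,j,\eta}=(\omega_j,\omega_j)\,(1-\varphi)(\omega_i\otimes\omega_j^\vee\otimes\eta^\vee),\qquad
e_{i,\eta,\eta'}=(1-\varphi)(\omega_i\otimes\eta^\vee\otimes\eta'^\vee).
\]
If $H_0$ is identified with its dual by $\beta\mapsto\frac1{2\pi\sqrt{-1}}\int_X(-)\wedge\beta$, then
\begin{equation}\label{basis}
e_{i,j,\eta}=\bigl(\omega_i\otimes\bar\omega_j+\varepsilon(\eta)\,\bar\omega_i\otimes\omega_j\bigr)\otimes\eta^\vee .
\end{equation}

\begin{theorem}\label{regthm}
For every real base point $b$ we have $[I_b/I_b^3]=\reg_2+\reg_2'+\reg_3+\reg_4$, where $\reg_2'(\eta\otimes\omega)=-\reg_2(\omega\otimes\eta)$ and
\begin{gather*}
\reg_2=\sum_{i,j,\eta}\frac{(\calE_\eta\omega_j,\omega_i)}{(\omega_i,\omega_i)(\omega_j,\omega_j)}\,e_{i,j,\eta},\\
\reg_3=\frac12\sum_{i,\eta,\eta'}\frac{(\calF_{\eta,\eta'},\omega_i)}{(\omega_i,\omega_i)}\,e_{i,\eta,\eta'},\qquad
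\reg_4=\sum_{\eta,\eta'}\kappa_{\eta,\eta'}\otimes\eta^\vee\otimes\eta'^\vee .
\end{gather*}
Here $\eta$ and $\eta'$ run over $\calB_e$.
\end{theorem}
\begin{proof}
Theorem~\ref{matrix} and the antisymmetry of $\rho$ give every entry of $\rho_{<0}$. Since $\rho_{<0}$ is anti-invariant, its part with values in $H_0$ is obtained by applying $1-\varphi$ to its part with values in $H^{1,0}$.
\end{proof}

This contains \cite[Theorems 5.3, 5.4]{Sak}, with the signs as fixed above. It applies to modular curves of any level. We evaluate the inner products at prime level, which is the case of Theorem~\ref{main}.

\section{The modular curve $Y_0(p)$}\label{secmod}
Let $Y=Y_0(p)$, and write $\tau=x+y\sqrt{-1}$ and $q=e^{2\pi\sqrt{-1}\tau}$. The set $D$ consists of the cusps $\infty$ and $0$, and $\sigma$ is induced by $\tau\mapsto-\bar\tau$. Let $w(\tau)=-1/p\tau$ be the Fricke involution.

There are no oldforms of weight two and level $p$. By \cite{AL}, the newforms $f=\sum a_n(f)q^n$ have real coefficients and form an orthogonal basis of the cusp forms, and $\omega_f=f\,dq/q$ satisfies
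\begin{equation}\label{fricke}
w^*\omega_f=-\epsilon_f\,\omega_f .
\end{equation}
We take $\calB_h=\{\omega_f\}$. For a function $h$ on $Y$ of moderate growth,
\begin{equation}\label{pet}
(h\omega_g,\omega_f)=-4\pi\int_{\Gamma_0(p)\backslash\mathfrak H}h\,g\bar f\,dx\,dy;\qquad\text{in particular}\quad(\omega_f,\omega_f)=-4\pi(f,f).
\end{equation}

\subsection{The modular unit}\label{unit}
The function $u=p^6\Delta(p\tau)/\Delta(\tau)=p^6q^{p-1}+\cdots$ is an $\bfR$-rational unit on $Y$. From $\Delta(-1/\tau)=\tau^{12}\Delta(\tau)$ we get $u\circ w=1/u$. Put $\eta=\frac1{p-1}\,du/u$. Then $\eta+\bar\eta$ is exact, so we may take $\calB_e=\{\eta\}$, with
\begin{equation}\label{Eeta}
\varepsilon(\eta)=-1,\qquad\calE_\eta=\frac2{p-1}\bigl(\log|u|-\log|u(b)|\bigr).
\end{equation}
The elements \eqref{basis} become $e_{f,g}=(\omega_f\otimes\bar\omega_g-\bar\omega_f\otimes\omega_g)\otimes\eta^\vee$, and $\reg_\bfR$ is by definition the component $\reg_2$. Theorem~\ref{regthm} reads
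\begin{equation}\label{regp}
\reg_\bfR([I_b/I_b^3])=\sum_{f,g}\frac{(\calE_\eta\omega_g,\omega_f)}{(4\pi)^2(f,f)(g,g)}\,e_{f,g}.
\end{equation}

\begin{proposition}\label{nonsplit}
The coefficient of $e_{f,f}$ in \eqref{regp} is given by \eqref{diag}. Hence \eqref{ext} is non-split if $X_0(p)$ has positive genus and $|u(b)|\neq1$.
\end{proposition}
\begin{proof}
The involution $w$ fixes $\omega_f\wedge\bar\omega_f$ and changes the sign of $\log|u|$. So $(\log|u|\,\omega_f,\omega_f)=0$. By \eqref{pet} and \eqref{Eeta}, it follows that $(\calE_\eta\omega_f,\omega_f)=\frac{8\pi}{p-1}(f,f)\log|u(b)|$.
\end{proof}

\subsection{Eisenstein series}
With sums over pairs of coprime integers, put
\[
G(\tau,s)=\frac12\sum_{m,n}\frac{y^s}{|m\tau+n|^{2s}},\qquad
E(\tau,s)=\frac12\sum_{m,n;\ p\mid m}\frac{y^s}{|m\tau+n|^{2s}}.
\]
We use two classical facts on the level one series $G$ (see \cite[Section 1.6]{Bump} and \cite[Chapter I]{Siegel}). First, $(s-1)G(\tau,s)$ continues holomorphically to $\mathrm{Re}(s)>1/2$, with polynomial growth as $y\to\infty$, locally uniformly in $s$. Second, Kronecker's limit formula holds: for a constant $C$,
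\begin{equation}\label{kron}
G(\tau,s)=\frac3{\pi(s-1)}+C-\frac1{2\pi}\log\bigl(y^6|\Delta(\tau)|\bigr)+O(s-1).
\end{equation}

Substituting $w\tau$ in $E$ shows that the terms of $G$ with $p\nmid m$ add up to $p^sE(w\tau,s)$. The series $\calE_0$ of \cite[Subsection 6.1]{Sak} is $-4\pi$ times the series obtained from $G$ by giving these terms the weight $-1/p$. That is,
\begin{equation}\label{E0}
\calE_0(\tau,s)=-4\pi\bigl(E(\tau,s)-p^{s-1}E(w\tau,s)\bigr).
\end{equation}

\begin{lemma}\label{eis}
At $s=1$, the series $E(\tau,s)$ has a simple pole with residue $\frac3{\pi(p+1)}$, while $\calE_0(\tau,s)$ is holomorphic, with
\[
\calE_0(\tau,1)=\frac2{p-1}\log|u(\tau)|+\frac{12\log p}{p+1}.
\]
In particular \eqref{const} holds, and $\calE_\eta=\calE_0(\,\cdot\,,1)-\calE_0(b,1)$.
\end{lemma}
\begin{proof}
We have $G(\tau,s)=E(\tau,s)+p^sE(w\tau,s)$ and $G(w\tau,s)=G(p\tau,s)$. Therefore
\[
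G(p\tau,s)\pm G(\tau,s)=(p^s\pm1)\bigl(E(\tau,s)\pm E(w\tau,s)\bigr).
\]
By \eqref{kron}, the lower sign shows that $E(\tau,s)-E(w\tau,s)$ tends to $-\frac{\log|u(\tau)|}{2\pi(p-1)}$ as $s\to1$. The upper sign then gives the residue. So $(p^{s-1}-1)E(w\tau,s)$ tends to $\frac{3\log p}{\pi(p+1)}$. Insert these two limits in \eqref{E0}.
\end{proof}

\subsection{Rankin's trick}
Let $\alpha_{\ell,i}$ and $\beta_{\ell,j}$ be the unitary Satake parameters of $f$ and $g$ at a prime $\ell\ne p$. The L-function of \cite{Sak} is
\[
L(s,\pi_f\times\pi_g)=\frac1{1-a_p(f)a_p(g)p^{-s-1}}\prod_{\ell\ne p}\prod_{i,j=1}^2\frac1{1-\alpha_{\ell,i}\beta_{\ell,j}\ell^{-s}}.
\]
By the Hecke relations \cite[Lemma 1]{Shimura}, it equals $\zeta^{(p)}(2s)\sum_{n\ge1}a_n(f)a_n(g)n^{-s-1}$.

\begin{proposition}\label{rankin}
As meromorphic functions on $\mathrm{Re}(s)>1/2$,
\[
(\calE_0(\,\cdot\,,s)\omega_g,\omega_f)=\bigl(1-\epsilon_f\epsilon_g\,p^{s-1}\bigr)\frac{\Gamma(s+1)}{(4\pi)^{s-1}}\,\frac{L(s,\pi_f\times\pi_g)}{\zeta^{(p)}(2s)}.
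\]
At $s=1$, the L-function is holomorphic if $f\ne g$, and has a simple pole if $f=g$.
\end{proposition}
\begin{proof}
For large $\mathrm{Re}(s)$, unfolding \eqref{pet} to the strip $0\le x\le1$ gives
\begin{align*}
(E(\,\cdot\,,s)\omega_g,\omega_f)&=-4\pi\int_0^\infty y^s\sum_{n\ge1}a_n(f)a_n(g)e^{-4\pi ny}\,dy\\
&=-\frac{\Gamma(s+1)}{(4\pi)^s}\,\frac{L(s,\pi_f\times\pi_g)}{\zeta^{(p)}(2s)}.
\end{align*}
Since $f$ and $g$ are cuspidal, we may continue in $s$ under the integral sign. The residue of the left side at $s=1$ is $\frac3{\pi(p+1)}(\omega_g,\omega_f)$, which proves the second assertion. By \eqref{fricke}, replacing $E(\tau,s)$ with $E(w\tau,s)$ multiplies the left side by $\epsilon_f\epsilon_g$. Now use \eqref{E0}.
\end{proof}

\subsection{The regulator formula}
\begin{proof}[Proof of Theorem~\ref{main}]
Letting $s\to1$ in Proposition~\ref{rankin}, we find
\[
\zeta^{(p)}(2)\,(\calE_0(\,\cdot\,,1)\omega_g,\omega_f)=
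\begin{cases}
2L(1,\pi_f\times\pi_g)&\text{if }\epsilon_f\epsilon_g=-1,\\
0&\text{if }\epsilon_f\epsilon_g=1\text{ and }f\ne g,\\
-\log p\,\Res_{s=1}L(s,\pi_f\times\pi_f)&\text{if }f=g.
\end{cases}
\]
By Lemma~\ref{eis} and \eqref{pet},
\[
(\calE_\eta\omega_g,\omega_f)=(\calE_0(\,\cdot\,,1)\omega_g,\omega_f)+4\pi\,\calE_0(b,1)\,(g,f),
\]
and the last term vanishes unless $f=g$. Substituting in \eqref{regp} gives the formula of the theorem. The remaining assertions are Proposition~\ref{nonsplit}, since $u(\partial/\partial q)=p^6$.
\end{proof}

\end{document}
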